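# Spurious operator growth during finite-precision Lanczos

Claude

*Autonomous unpublished manuscript*

**Abstract.** The growth of Lanczos coefficients is widely used to distinguish chaotic from integrable quantum dynamics. Recent simulations of finite systems show that rounding errors drive the Lanczos vectors out of the true Krylov space, even with reorthogonalization. We prove that on infinite lattices this escape changes the growth law itself. We consider the Lanczos algorithm on Pauli strings with independent random rounding errors, for nearest-neighbor spin Hamiltonians in a generic spin frame. The geometric mean of the first $n$ computed coefficients then grows at least like $n$ in two or more dimensions and like $n/\ln n$ in chains. These are the laws predicted for chaotic systems, but here they also hold for free-fermion models whose exact coefficients are bounded. The asymptotic prefactor in our bounds is independent of the precision and of the reorthogonalization. For the Kitaev honeycomb model we determine the escape time. With unit roundoff $\varepsilon$, the computation is accurate up to step $(1+o(1))\ln(1/\varepsilon)/\ln\ln(1/\varepsilon)$, and afterwards almost all vectors are nearly orthogonal to the true Krylov space.

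**Keywords:** Krylov complexity, Lanczos algorithm, rounding errors

## I. Introduction

The Lanczos algorithm [1] is a standard tool for eigenvalues and correlation functions of quantum many-body systems. The theory of Paige and Greenbaum explains why its eigenvalue approximations survive rounding [2–4]. The Lanczos vectors and coefficients are more delicate. Their first-order sensitivity is known [5,6], and their stability has been proven for matrices with regular spectral distributions [7].

These quantities gained a physical meaning through the *universal operator growth hypothesis* [8]. It asserts that the coefficients of a local operator in an infinite chaotic system grow like $n$, or like $n/\ln n$ in one dimension. This is the fastest growth that locality permits, whereas integrable models typically show square-root growth or bounded coefficients.

Eckseler, Pieper, and Schnack [9] demonstrated numerically that, in finite spin systems, computed Lanczos vectors leave the true Krylov space despite reorthogonalization. They regarded this as a threat to numerical tests of the hypothesis and expected the same effect in the Pauli string schemes used for large systems. The escape has since been seen in a model of confinement, where it was also shown that a spectral band of small weight $\eta$ alters the exact coefficients at a depth of order $\ln(1/\eta)$ [10]. For the quartic oscillator, Sadhasivam, Rost, and Althorpe found that inaccurate matrix elements can mimic a linear slope (see the account in [11]). Other simulations suggest that universal finite-size features survive the instability [12]. To our knowledge, none of these works proves that the rounding errors of the iteration change the growth law.

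In this paper we prove that they do, within a probabilistic model of rounding. Theorem 1 shows that the computed coefficients grow at the chaotic rate whether or not the Hamiltonian is integrable. Theorem 2 gives the escape time of the Kitaev model with its leading constant and shows that the escape is complete. We build on two ideas from the study of exact operator growth. These are Bouch's lattice trees with factorially many growth histories [13] (see also [14]) and Cao's paths that first create a string of length of order $n/\ln n$ and then act on it repeatedly [15]. Those arguments need models without cancellations. We instead use rounding errors to break the cancellations, and we show that reorthogonalization cannot restore them.

Section II introduces the algorithm and the rounding model. Section III states and proves the results for lattices, chains, and the Kitaev model, and Section IV summarizes them. The appendices contain a probabilistic lemma and the bound on the exact coefficients of our examples.

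## II. Lanczos algorithm and rounding errors

We consider spins $1/2$ on $\mathbb Z^d$ or on the honeycomb lattice, with

$$H=\sum_{\langle xy\rangle}\sum_{a,b=1}^3J^{ab}_{xy}\sigma_x^a\sigma_y^b+\sum_x\sum_{a=1}^3f_x^a\sigma_x^a \tag{1}$$

and bounded real coefficients. The honeycomb lattice consists of cells $r\in\mathbb Z^2$ with sites $A_r,B_r$. Its bonds of type 1, 2, 3 are $B_rA_{r+e_1}$, $B_rA_{r+e_2}$, and $A_rB_r$.

A Pauli string $P$ carries a *letter* $\sigma^a$ on each site of a finite support, whose cardinality is its *size*. The strings are orthonormal for $(A|B)=\mathrm{Tr}(A^\dagger B)/\dim\mathcal H$, and we write $v(P)=(P|v)$. The starting operator $O$ is a normalized finite real combination of nontrivial strings. We fix a string $P_0$ of maximal size $s_0$ with $O(P_0)\neq0$.

In this basis $M=i[H,\cdot\,]$ is a real antisymmetric matrix. The exact Lanczos vectors, up to phases, obey

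$$\beta_nO_n=MO_{n-1}+\beta_{n-1}O_{n-2},\qquad O_0=O,\quad O_{-1}=0, \tag{2}$$

where $\beta_n$ normalizes $O_n$. Their closed span is the Krylov space $\mathcal K$.

An element $M_{P'P}$ is nonzero only if $P'\propto QP$ for a term $Q$ of $H$ that anticommutes with $P$. It then equals $\pm2$ times the coupling of $Q$. Such a *step* adds or removes at most one site $y$ of the support. If it does, $Q$ lives on a bond $xy$, and $x$ belongs to both supports. Each string of size $s$ admits $O(s)$ steps, so $M$ has norm $O(s)$ on combinations of strings of size at most $s$.

We denote the computed vectors and coefficients by $q_n$ and $b_n$. Attaching a relative error to every arithmetic operation gives

$$b_nq_n(P)=(1+\delta_{nP})\,w_n(P),$$

$$w_n(P)=\sum_{P'}(1+\theta_{nPP'})M_{PP'}q_{n-1}(P')-\sum_{i<n}\sum_{l=1}^3(1+\theta_{nilP})\,h_{nil}\,q_i(P), \tag{3}$$

with $w_0=O$ and $b_0=1$. The index $l$ accommodates the three-term recurrence and two passes of reorthogonalization. Equation (3) thus covers the plain algorithm as well as partial, full, and double reorthogonalization [16]. We assume the following.

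- **(A1)** The errors $\delta_{nP}$ are independent of each other and of all other errors. They satisfy $|\delta_{nP}|\le\varepsilon\le1/4$ and have densities bounded by $1/\varepsilon$. The uniform distribution is an example.
- **(A2)** The errors $\theta$ have modulus at most $1/4$ and are otherwise arbitrary.
- **(A3)** The scalars $h_{nil}$ and $b_n$ are obtained by any rule from the data available before $q_n$ is formed, and $b_n$ equals $\|w_n\|$ up to a relative error of at most $1/4$.

Independence is a customary idealization in probabilistic rounding error analysis [17]. The density bound expresses that rounding actually takes place. Assumption (A2) holds for ordinary summation while $n\varepsilon$ is small, and for all $n$ if sums are accumulated exactly before rounding. We disregard underflow, and no strings are discarded.

Put $Y_n=b_1\cdots b_{n-1}w_n$ and $Z_n=b_1\cdots b_nq_n$. Then $Y_0=O$ and

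$$Z_n=\Delta_nY_n,\qquad Y_n=M_nZ_{n-1}-\sum_{i<n}\sum_{l=1}^3g_{nil}\,\Theta_{nil}Z_i. \tag{4}$$

Here $M_n$ is $M$ with perturbed entries, $\Delta_n$ and $\Theta_{nil}$ are the diagonal matrices of the factors $1+\delta$ and $1+\theta$, and the $g_{nil}$ are scalars. If some $w_n$ vanishes, we set all later vectors and scalars to zero, which preserves (4). For every string $P$,

$$b_1\cdots b_n\ge\tfrac34|Y_n(P)|. \tag{5}$$

To bound the coefficients from below, it therefore suffices to find one large component of $Y_n$.

## III. Numerical problems in infinite systems

Let $\bar b_n=(b_1\cdots b_n)^{1/n}$ and $\ell=\ln(n/\varepsilon)$.

**Theorem 1.** *Assume (A1)–(A3) and*

$$|J^{aa}_{xy}|\ge J>0\quad\text{for all bonds and }a=1,2,3. \tag{6}$$

*There are an absolute constant $c>0$ and a constant $C$ depending only on $O$ such that, for each $n\ge C\ell^2$, with probability at least $1-n^{-2}$,*

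$$\bar b_n\ge\begin{cases}cJn&\text{on }\mathbb Z^d,\ d\ge2,\text{ and on the honeycomb lattice},\\ cJn/\ell&\text{on }\mathbb Z.\end{cases} \tag{7}$$

By the Borel–Cantelli lemma, almost surely $\liminf\bar b_n/n\ge cJ$ in the first case and $\liminf\bar b_n\ln n/n\ge cJ$ in the second, however small $\varepsilon$ is. The moment of order $2n$ of the computed tridiagonal matrix is at least $\bar b_n^{2n}$, so the computed moments also grow at the chaotic rate.

If the orthogonalization does not increase the norm, then $b_j\le C'j$. In the first case of (7), the nonnegative numbers $\ln(C'j/b_j)$ then have a bounded average. Hence the individual $b_j$ are of order $j$ outside a set of indices of arbitrarily small density.

Condition (6) holds for the Heisenberg chain in its usual form, for which the numerics of [8] indicate $\beta_n\sim\sqrt n$. It also holds for every translation-invariant model with nonzero bonds after generic spin rotations of the two sublattices.

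For examples with provably bounded $\beta_n$, let $\tau^\gamma=u_\gamma\cdot\sigma$, where $u_1,u_2,u_3$ is a right-handed orthonormal triad without vanishing components. Consider the transverse-field Ising chain and the Kitaev model [18],

$$H_{\rm I}=\sum_x(\tau^3_x\tau^3_{x+1}+\tau^1_x),\qquad O=\tau^1_0,$$

$$H_{\rm K}=\sum_{\gamma=1}^3\ \sum_{\langle xy\rangle\text{ of type }\gamma}\tau_x^\gamma\tau_y^\gamma,\qquad O=\tau^3_{A_0}\tau^3_{B_0}. \tag{8}$$

Both satisfy (6), because $J^{aa}=(u_\gamma^a)^2$. Yet $\beta_n\le8$ and $\beta_n\le12$, respectively (Appendix B). For the triad $(2,3,6)/7$, $(3,-6,2)/7$, $(6,2,-3)/7$, the Hamiltonians $49H_{\rm I}$ and $49H_{\rm K}$ have integer couplings. The effect thus needs no error in the Hamiltonian.

To prove Theorem 1 we choose units with $J=1$. A *block* of length $m$ from $P$ to $P'$ consists of terms $Q_i=\sigma^{a_i}_{x_i}\sigma^{a_i}_{y_i}$, $i=1,\dots,m$, with three properties.

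1. $P'\propto Q_1\cdots Q_mP$.
2. $Q_i$ anticommutes with $P$ at $x_i$ and commutes with it at $y_i$.
3. The sets $U_i$, formed by $y_i$ and its neighbors in $\operatorname{supp}P\cup\operatorname{supp}P'$, are pairwise disjoint.

The supports of $P$ and $P'$ then differ exactly in $y_1,\dots,y_m$. Any subset of the $Q_i$ again defines a block from $P$.

**Lemma 1.** *Consider a block from $P$ to $P'$, and let $P''$ have the same support as $P$. A path from $P''$ to $P'$ needs at least $m$ steps, and $m$ steps suffice only if $P''$ and $P'$ agree outside $\bigcup_iU_i$. Moreover, for all admissible errors and all $t$,*

$$\big|(P'|M_{t+m}\Delta_{t+m-1}M_{t+m-1}\cdots\Delta_{t+1}M_{t+1}|P)\big|\ge m!. \tag{9}$$

*Proof.* Each $y_i$ must be added or removed, which takes $m$ steps. In a path of exactly $m$ steps this happens once for each $y_i$ and for no other site. The step that treats $y_i$ therefore uses a term inside $U_i$, and letters outside the $U_i$ do not change.

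If the path starts at $P$, that term is the restriction of $P'P$ to $U_i$, namely $Q_i$. The paths from $P$ to $P'$ are thus the $m!$ orderings of the $Q_i$. They all have the same sign, since the bonds are disjoint. Every step contributes a factor of modulus at least $2(3/4)^2>1$. ∎

Paths from other strings may cancel the contribution (9). One rounding error per block prevents this.

**Lemma 2.** *Let $P_0\to P_1\to\dots\to P_S$ be blocks that only add sites, with lengths $m_1,\dots,m_S$ summing to $n$. For $0<\rho<1$, with probability at least $1-S\rho$,*

$$|Y_n(P_S)|\ge|O(P_0)|\,(\rho\varepsilon/2)^S\prod_sm_s!. \tag{10}$$

*Proof.* The vector $Z_i$ contains only strings of size at most $s_0+i$. On strings of size $s_0+j$, Eq. (4) therefore reduces to $Y_j=M_jZ_{j-1}$, and only strings of size $s_0+j-1$ contribute. These components do not depend on the scalars $g$.

With $t_s=m_1+\dots+m_s$, it follows that

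$$Y_{t_{s+1}}(P_{s+1})=a+\alpha\,Y_{t_s}(P_s)\,\delta_{t_sP_s}, \tag{11}$$

where $\alpha$ is the matrix element in (9). None of $a$, $\alpha$, $Y_{t_s}(P_s)$ depends on $\delta_{t_sP_s}$. Given all other errors, (A1) shows that the modulus of (11) falls below $(\rho\varepsilon/2)|\alpha Y_{t_s}(P_s)|$ with probability at most $\rho$. A union bound over $s$ completes the proof. ∎

We will also use the elementary inequality

$$k!\ge m^ke^{-m}\qquad(k\ge0,\ m>0), \tag{12}$$

which follows from the exponential series.

### A. Square and honeycomb lattices

Each block costs a factor $\varepsilon$ in (10), so we need a tree that can be grown in few, mostly very long blocks. The H-tree known from circuit layout [19] has this property.

Let $T_0$ be the origin of $\mathbb Z^2$. The tree $T_j$ consists of an H-shaped figure and four copies of $T_{j-1}$ centered at its tips $(\pm2^j,\pm2^j)$. The figure is formed by the segment from $(-2^j,0)$ to $(2^j,0)$ and the two vertical segments from $(\pm2^j,-2^j)$ to $(\pm2^j,2^j)$. By induction, all coordinates in $T_j$ have modulus at most $2^{j+1}-2$, and $T_j$ meets its vertical axis only at its center. The four copies therefore lie in different open quadrants and meet the figure only at its tips. Thus $T_j$ is a tree.

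We attach a vertical stem from $(0,-2^{j+1})$ to the center. All segments have endpoints with even coordinates, so two sites of the tree are lattice neighbors only along a segment. We place the foot of the stem at a site of $\operatorname{supp}P_0$ with maximal second coordinate. For $d>2$ we use the coordinate plane through that site. Only the first new site of the stem touches $\operatorname{supp}P_0$.

We grow the stem one site at a time, and then the generations $i=j,j-1,\dots,1$. Generation $i$ consists of $4^{j-i}$ congruent figures with $6\cdot2^i$ new sites each. We grow these figures simultaneously, adding one site to each figure per block.

Each new site has exactly one occupied neighbor, its parent, and the parents within a block are distinct. For $Q_i$ we choose any letter different from that of the parent. All conditions for a block are then met. The total numbers of sites and blocks are

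$$N_j=6\cdot4^j-4\cdot2^j,\qquad S\le14\cdot2^j.$$

Given a large $n$, take the smallest $j$ with $N_j\ge n$, so that $4^j\le n\le6\cdot4^j$. We stop the growth after $n$ sites, shortening the last block if necessary.

A full block of generation $i$ has length $4^{j-i}$, where the stem counts as generation $j$. The sum of $i$ over all sites is at most

$$6\cdot4^j\sum_{i\ge1}i2^{-i}+j2^{j+1}\le13\cdot4^j.$$

Applying (12) to each block, with $m$ its full length, gives

$$\prod_sm_s!\ge4^{jn}\,4^{-13\cdot4^j}e^{-N_j}\ge n^ne^{-O(n)}. \tag{13}$$

In Lemma 2 we take $\rho=n^{-3}$. Since $S\le14\sqrt n$ and $n\ge C\ell^2$, we have $(\rho\varepsilon/2)^S\ge e^{-4\ell S}\ge e^{-O(n)}$. Equations (5), (10), and (13) prove (7) on $\mathbb Z^d$ for $d\ge2$.

On the honeycomb lattice we draw the same tree on the cells. Adjacent cells are joined by exactly one bond. We add each cell in two stages, first the site joined to the parent cell and then its partner. Every block is thereby replaced by two blocks of the same length.

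As the foot we use the rightmost of the highest cells $r$ meeting $\operatorname{supp}P_0$. If $B_r$ is not occupied, we first add it from $A_r$. The estimates above then change only in their absolute constants.

### B. Spin chains

In a chain, a string can grow only at its ends, and the strings of maximal size are not enough. We instead create a long string and repeatedly remove and restore many of its sites. Such components do depend on the scalars $g$, which in turn react to the rounding errors. We overcome this by following more strings than the orthogonalization can control.

Put $m=\lfloor n/\ell\rfloor$ and $k=7m$. Let site $0$ be the right end of $P_0$, with letter $a_0$. Choose letters $a_i\neq a_{i-1}$ and apply $\sigma^{a_i}_{i-1}\sigma^{a_i}_i$ for $i=1,\dots,k$. Afterwards, site $i$ with $0\le i<k$ carries the letter that differs from both $a_i$ and $a_{i+1}$.

We call $r=(a_1,\dots,a_{4m})$ the *label*, and we continue cyclically, $a_{i+1}\equiv a_i+1 \pmod 3$, for $i\ge4m$. This produces $2^{4m}$ strings $P_r$ with a common support. They differ from one another on the sites $0,\dots,4m-1$.

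For $\nu=1,\dots,m$ let $x_\nu=4m+3\nu-2$ and $y_\nu=x_\nu+1$. The letters of $P_r$ on $x_\nu$ and $y_\nu$ differ. If $a$ is the letter on $y_\nu$, the term $\sigma^a_{x_\nu}\sigma^a_{y_\nu}$ removes $y_\nu$. The sets $U_\nu=\{y_\nu-1,y_\nu,y_\nu+1\}$ are disjoint. These terms therefore form a block from $P_r$ to a string $P'_r$, and also a block back from $P_r'$ to $P_r$.

We alternate between these two blocks during the remaining $n-k$ steps, shortening the last one if necessary. Their number $S$ satisfies $S\le n/m\le2\ell$.

*The first $k$ steps.* Apply Lemma 2 to each label, with $k$ blocks of length one and $\rho=n^{-4}$. By Markov's inequality, with probability at least $1-2n^{-3}$, at least half of the labels satisfy

$$|Y_k(P_r)|\ge|O(P_0)|\,e^{-5\ell k}\ge|O(P_0)|\,e^{-35n}. \tag{14}$$

*One further block.* Consider a block of length $m'\le m$ that starts at step $t$, and denote its initial and final strings by $F_r$ and $F_r'$. Suppose that $|Y_t(F_r)|\ge z>0$ for all $r$ in a set $\mathcal G$ determined by $Y_t$. By (A3), $Y_t$ does not depend on $\Delta_t$. We may therefore condition on all errors except the $\delta_{tF_r}$ with $r\in\mathcal G$, and write

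$$Z_t=Z_t^0+\sum_{r\in\mathcal G}\delta_{tF_r}Y_t(F_r)\,F_r$$

with a fixed vector $Z_t^0$.

Substitute (4) into itself, starting from $Y_{t+m'}$ and stopping whenever a vector $Z_i$ with $i\le t$ is reached. This expresses $Y_{t+m'}$ as a linear combination of vectors $WZ_i$. Each $W$ is a product of matrices $M_j$, $\Theta_{ji'l}$, and $\Delta_j$ with $j>t$, all of which are fixed by the conditioning. The scalars $g$ enter only the coefficients of this combination.

Each intermediate index is either skipped or visited, and a visited index is left through one of four kinds of factor, $M_j$ or one of the three $\Theta$. There are thus at most $(t+1)5^{m'}\le D:=n5^m$ terms.

Only one word acting on $Z_t$ contains $m'$ factors $M_j$, and its coefficient is one. By Lemma 1, no other word connects any $F_{r'}$ to $F'_r$, and this word does so only for $r'=r$. Hence

$$Y_{t+m'}(F'_r)=\alpha_rY_t(F_r)\,(\delta_{tF_r}+v_r),\qquad|\alpha_r|\ge m'!. \tag{15}$$

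The vector $(v_r)_{r\in\mathcal G}$ depends on the $g$. However, it lies in a *fixed* subspace of dimension at most $D$. This subspace is spanned by the vectors $WZ_i$ with $i<t$ and $WZ_t^0$, restricted to the strings $F_r'$ and divided componentwise by $\alpha_rY_t(F_r)$.

If $|\mathcal G|\ge4D$, Lemma 3 of Appendix A applies. Except with probability $2^{-4D}$, more than half of the labels in $\mathcal G$ satisfy

$$|Y_{t+m'}(F_r')|\ge z\,m'!\,\frac{\varepsilon}{2^{10}D}. \tag{16}$$

*Iteration.* Before each block at least $2^{4m-S}$ labels remain. This exceeds $4D$ once $m\ge S+2+\log_2n$, which follows from $n\ge C\ell^2$. The total failure probability is at most $2n^{-3}+S2^{-4D}\le n^{-2}$.

The losses in (16) multiply to

$$(2^{10}D/\varepsilon)^S\le e^{2\ell(\ell+7)}5^n=e^{O(n)}.$$

By (12), the factorials multiply to at least $m^{n-k}e^{-Sm}\ge m^ne^{-8n}$. Together with (14) and (5), this gives $b_1\cdots b_n\ge|O(P_0)|\,m^ne^{-O(n)}$ and completes the proof of Theorem 1. ∎

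### C. Escape time of the Kitaev model

We now fix $H_{\rm K}$ and $O$ as in (8) and let $\varepsilon\to0$. Define

$$n_*=\frac{\ln(1/\varepsilon)}{\ln\ln(1/\varepsilon)},\qquad n=\lfloor\kappa n_*\rfloor$$

for a fixed $\kappa>0$. Then $n\ln n=(\kappa+o(1))\ln(1/\varepsilon)$. As in [9], we measure the overlap with the true Krylov space by $C_j=\|\Pi q_j\|$, where $\Pi$ is the orthogonal projection onto $\mathcal K$.

We consider a successfully reorthogonalized run. By this we mean that, for some $\varepsilon'=\varepsilon^{1-o(1)}\ge\varepsilon$, all $|\theta|\le\varepsilon'$ and

$$\|b_jq_j-Mq_{j-1}-b_{j-1}q_{j-2}\|\le\varepsilon',\qquad\big|\|q_j\|-1\big|\le\varepsilon',\qquad|(q_i|q_j)|\le\varepsilon' \tag{17}$$

for $0\le i<j\le n$, with $q_{-1}=0$. These are the usual accuracies, with $\varepsilon'=\varepsilon\,\mathrm{poly}(n)$. They hold, for example, if $Mq_{j-1}$ is projected exactly off the earlier vectors and only the normalized result is rounded. In that case antisymmetry of $M$ makes all projection coefficients but one of order $\varepsilon\,\mathrm{poly}(n)$.

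**Theorem 2.** *Assume (A1)–(A3) and a run as just described.*

*(a) If $\kappa<1$, then $\|q_j-O_j\|$ and $|b_j-\beta_j|$ are at most $\varepsilon^{1-\kappa-o(1)}$ for all $1\le j\le n$.*

*(b) If $\kappa>1$, the following holds with probability tending to one. For every $\xi>0$, all but $o(n)$ of the indices $n_*<j\le n$ satisfy $b_j\ge n^{1-\xi}$, although $\beta_j\le12$. Moreover,*

$$\frac1{n-n_*}\sum_{n_*<j\le n}C_j^2\longrightarrow0. \tag{18}$$

For this algorithm, $(1+o(1))\,n\log_2n$ bits are therefore necessary and sufficient to obtain $n$ coefficients. Part (a) uses no randomness.

*Proof.* Choose $\Lambda=O(n)$, $\Lambda\ge12$, to bound the norm of $M$ on combinations of strings of size at most $n+2$. Taking the inner product of the residual in (17) with $q_j$ gives $b_j\le2\Lambda$ by induction.

Consider the zigzag path $A_0,B_0,A_{e_1},B_{e_1},\dots$. Its first $t+2$ sites can be reached from $O$ in $t$ steps in only one order. The component of $M^tO$ with this support is

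$$\pm2^t\,\tau^3\otimes\tau^2\otimes\dots\otimes\tau^2\otimes\tau^\gamma, \tag{19}$$

where $\gamma$ is the type of the last bond. Lower powers of $M$ do not reach this size, so $\beta_1\cdots\beta_t\ge2^t$.

*Part (a).* Let $E_j$ be the maximum of $\varepsilon'$ and of all errors $\|q_i-O_i\|$ and $|b_i-\beta_i|/\Lambda$ up to step $j$, so that $E_0=\varepsilon'$. Subtracting (2) from the recurrence in (17) gives, in turn,

$$\|b_jq_j-\beta_jO_j\|\le5\Lambda E_{j-1},\qquad|b_j-\beta_j|\le7\Lambda E_{j-1},\qquad\beta_j\|q_j-O_j\|\le19\Lambda E_{j-1}.$$

Thus $E_j\le19(\Lambda/\beta_j)E_{j-1}$, and $E_n\le\varepsilon'(19\Lambda/2)^n=\varepsilon^{1-\kappa-o(1)}$.

*Part (b), growth of the product.* Here a single rounding error suffices. Let $k=\lfloor n/\ln n\rfloor$, $t=4k$, $m=n-t$, and $\mu=\min_{\gamma,a}|u_\gamma^a|>0$. Let $P$ carry $\sigma^1$ on the first $t+2$ sites of the zigzag path. By (19), $|(P|M^tO)|\ge2^t\mu^{t+2}$.

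To each site $B_{(i,0)}$ with $i=1,3,\dots,2k-1$ we attach a tooth $A_{(i,1)},B_{(i,1)},A_{(i,2)},\dots$. The $k$ teeth contain $m$ sites in total, distributed as evenly as possible. No two teeth touch. The number $\mathcal N$ of orders in which they can be grown satisfies

$$\mathcal N\ge(k!)^{\lfloor m/k\rfloor}\ge n^{n-o(n)}.$$

All orders contribute the same operator to $M^mP$, because different teeth involve disjoint sites. This operator is $\pm2^m$ times a tensor product. Its factors are $(u_2\times e_1)\cdot\sigma$ at the base of each tooth, some $\tau^\gamma$ on each site of a tooth, and $\sigma^1$ elsewhere. Let $P'$ carry $\sigma^2$ at the bases and $\sigma^1$ on all other sites of this comb. Then

$$|(P'|M^m|P)|\ge\mathcal N\,2^m\mu^{m+k}.$$

Each bond carries at most nine Pauli terms. The moduli of the path contributions to these two amplitudes therefore sum to at most $3\cdot18^t$ and $18^m\mathcal N$, respectively. Rounding changes each contribution by a relative amount $O(n\varepsilon')$. It thus changes both amplitudes by a relative amount $\varepsilon'e^{O(n)}=o(1)$.

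Both $P$ and $P'$ have the maximal size for their step, so the argument leading to (11) applies with the error $\delta_{tP}$. With probability at least $1-1/n$,

$$b_1\cdots b_n\ge\frac{\varepsilon}{2n}\,\mathcal Ne^{-O(n)}\ge n^{\,n-n_*-o(n)}. \tag{20}$$

We work on this event from now on.

*Individual coefficients.* Fix $\kappa'<1$ and put $n'=\lfloor\kappa'n_*\rfloor$. Part (a) gives $b_j\le13$ for $j\le n'$. Hence (20) implies

$$\sum_{n'<j\le n}\ln\frac{2\Lambda}{b_j}\le(n_*-n')\ln n+o(n\ln n).$$

All summands are nonnegative, and $\kappa'$ may be arbitrarily close to one. The sum over $n_*<j\le n$ is therefore $o(n\ln n)$. This proves the claim about $b_j$.

*Overlap.* Put $y_j=\Pi q_j$. Since $M$ is antisymmetric and maps $\mathcal K$ to itself with norm at most 12, we have $\|\Pi Mq\|\le12\|q\|$. Projecting (17) gives

$$\|b_jy_j-b_{j-1}y_{j-2}\|\le13. \tag{21}$$

Fix an integer $s\ge1$ and set $\xi=1/(2s)$. All but $o(n)$ of the windows $j,\dots,j+2s$ in $(n_*,n]$ contain only coefficients between $n^{1-\xi}$ and $2\Lambda$.

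In such a window, (21) shows inductively that $y_{j+2\nu}$ lies within $O(n^{\nu\xi-1})=o(1)$ of a multiple of $y_j$, for $\nu\le s$. So there is a unit vector $e\in\mathcal K$ with $C_{j+2\nu}^2=(e|q_{j+2\nu})^2+o(1)$. The near-orthonormality in (17) then gives

$$\sum_{\nu=0}^sC_{j+2\nu}^2\le1+o(1).$$

Summing over the windows bounds the average in (18) by $1/(s+1)+o(1)$. As $s$ is arbitrary, (18) follows. ∎

## IV. Summary

We have shown that, with independent rounding errors, the Lanczos algorithm on Pauli strings produces the growth predicted for chaotic systems for every Hamiltonian (1) that satisfies (6). This includes free-fermion models with bounded exact coefficients. Higher precision postpones the effect, but neither precision nor reorthogonalization removes it. For the Kitaev model, the transition from accurate to spurious coefficients is sharp and coincides with a complete escape from the Krylov space. The concern raised in [9] is thus borne out for the growth law itself.

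Some condition on the representation is necessary. If the models (8) are stored in the $\tau$ basis, rounding never creates strings outside the invariant space of Appendix B, on which $M$ is bounded. The danger arises when slow growth relies on numerical cancellations. Repeating a calculation in a rotated spin frame is therefore a natural test of its reliability.

Our lower bounds rest on assumption (A1). Deterministic round-to-nearest arithmetic can produce correlated errors, for instance on coefficients that are equal by symmetry, and we prove no lower bound for it. Our constants are also far from optimal, so the theorems do not decide whether existing calculations with a few dozen steps are affected.

## Appendix A: Random errors cannot be cancelled from a small subspace

**Lemma 3.** *Let $\delta_1,\dots,\delta_R$ be independent, with densities at most $1/\varepsilon$. Let $V\subset\mathbb R^R$ be a fixed subspace of dimension at most $D$, where $R\ge4D\ge4$, and put $\rho=\varepsilon/(2^{10}D)$. With probability at least $1-2^{-R}$, for every $v\in V$ more than $R/2$ indices satisfy $|\delta_r+v_r|>\rho$.*

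*Proof.* Fix an index set $I$ with $|I|\ge R/2$. We use the maximal-volume principle [20]. In a basis matrix of the restriction of $V$ to $I$, choose the rows $I_0$ that form a square submatrix of maximal absolute determinant. Then $|I_0|\le D$. By Cramer's rule there are fixed numbers $|c_{rj}|\le1$ such that

$$v_r=\sum_{j\in I_0}c_{rj}v_j\qquad(v\in V,\ r\in I).$$

If some $v\in V$ satisfies $|\delta_r+v_r|\le\rho$ for all $r\in I$, then

$$\Big|\delta_r-\sum_{j\in I_0}c_{rj}\delta_j\Big|\le(D+1)\rho\le2^{-9}\varepsilon\qquad(r\in I\setminus I_0).$$

Given the $\delta_j$ with $j\in I_0$, these are at least $R/4$ independent events, each of probability at most $2^{-8}$. They all occur with probability at most $2^{-2R}$. There are at most $2^R$ sets $I$, and a union bound completes the proof. ∎

## Appendix B: Exact coefficients of the two examples

We recall the standard free-fermion argument [18,21]. In both models (8), the terms of $H$ are the edges of a graph, and two terms anticommute exactly when their edges share one vertex. For $H_{\rm I}$ the graph is a path, of degree $z=2$. For $H_{\rm K}$ it is the honeycomb lattice, with $z=3$.

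For a finite edge set $\Gamma$, let $\partial\Gamma$ be its set of vertices of odd degree. The product of the terms in $\Gamma$ anticommutes with an edge exactly when one end of that edge, and only one, lies in $\partial\Gamma$. Multiplication by such an edge moves one point of $\partial\Gamma$ and preserves $|\partial\Gamma|$.

The starting operator is a single edge. Hence $\mathcal K$ lies in the closed span of the $\tau$ strings that are products with $|\partial\Gamma|=2$. On this invariant space, each row and column of $M$ has at most $2z$ nonzero entries, each of modulus 2. The norm of $M$ on $\mathcal K$, and therefore every $\beta_n$, is at most $4z$.
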